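# Optimal Efficiency at Maximum Power of the Finite-Time Otto Cycle: A Classical Ceiling and Its Quantum Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known $1/\tau^2$ law for the extra work of an adiabatic stroke limits the efficiency at maximum power (EMP) of an Otto engine to $2\eta_{\rm adi}/(3-\eta_{\rm adi})$, where $\eta_{\rm adi}$ is the quasi-static efficiency. We remove the restriction on the protocol behind this law and optimize over all motions of the trap, without auxiliary fields. For a classical particle in a trap $x^k$, the minimal extra work scales as $\tau^{-n}$ with $n=(5k+2)/(k-2)$. The EMP obeys the sharp bound $n\eta_{\rm adi}/(n+1-\eta_{\rm adi})$ for every protocol and every duration. The piston has $n=5$. The quantum piston follows the same $\tau^{-5}$ law at intermediate times, but its extra work can be made arbitrarily small within a fixed time by wall motion alone. Its optimized EMP tends to the Carnot efficiency in the reversible limit, which no classical protocol can match.

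## I. Introduction

Finite-time thermodynamics asks how much efficiency an engine must give up in order to deliver power. For Carnot-like cycles with low dissipation, the EMP is at most $\eta_C/(2-\eta_C)$, where $\eta_C=1-T_c/T_h$ [1]. For the Otto cycle, Chen, Sun and Dong [2] found that a long adiabatic stroke costs an extra work $\Sigma/\tau^2$, once an oscillating term is dropped. They deduced

$$\eta_{\rm EMP}=\frac{2\eta_{\rm adi}}{3-\eta_{\rm adi}/[1+(\Sigma_1/\Sigma_3)^{1/3}]}\le\frac{2\eta_{\rm adi}}{3-\eta_{\rm adi}},\tag{1}$$

and applied it to a piston. Their $\Sigma$ is set by the driving speed at the ends of the stroke. Equation (1) therefore leaves open what happens when the protocol is optimized too.

Special media give partial answers. Harmonic traps admit frictionless strokes [3], and spin engines can be improved by interference or numerical optimal control [4]. The known shortcuts for pistons and anharmonic traps add a second potential [5]. Without one, there are zeros of the extra work within linear response [6], and local control of a single wave function in a box [7]. Engines with an assumed power-law dissipation have been optimized [8], and a highly degenerate spectrum can bring the EMP to $\eta_C$ [9]. To our knowledge, the minimal extra work of a thermal piston or anharmonic trap, driven only through its size, has not been determined.

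In Sec. II we find its scaling for classical traps and compare it with smooth quantum driving. In Sec. III we derive a non-perturbative ceiling on the classical EMP and the optimized EMP that replaces Eq. (1). In Sec. IV we treat the quantum piston, where revivals allow a shortcut with no classical counterpart. Section V concludes, and the longer proofs are in the appendices.

## II. Scaling of the minimal extra work in the finite-time adiabatic process

The working medium is a particle with Hamiltonian

$$H(L)=\frac{p^2}{2M}+\lambda\Big(\frac xL\Big)^k,\qquad k=4,6,\dots\tag{2}$$

We write $k=\infty$ for the piston, a free particle in $0\le x\le L$.

A stroke takes $L$ from $L_i$ to $L_f\ne L_i$ along $L(t)=\ell(t/\tau)$. The shape $\ell$ may be any continuous, piecewise $C^2$ function with $\ell\ge L_-$, where $L_->0$ is fixed. It need not be monotonic, and its speed is not limited. We call a shape *flat* if it is smooth and all its derivatives vanish at both ends.

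A quasi-static stroke multiplies every energy by $\gamma=(L_i/L_f)^{2k/(k+2)}$. The initial state is thermal, with inverse temperature $\beta$ and partition function $Z$. The extra work $w$ is the mean work minus its quasi-static value. Its infimum over all shapes is $w^*(\tau)$. Since one can wait at the end of a stroke, $w^*$ is non-increasing in $\tau$.

Let $E_j$ be the initial levels and $c_{jl}$ the transition amplitudes. In the classical case, let $H$ be the initial energy of a trajectory and $\gamma K$ its final energy. Then

$$w_{\rm qu}=\frac{\gamma\beta}{Z}\sum_{j,l}|c_{jl}|^2(E_l-E_j)^2G_\beta(E_j,E_l),\qquad
w_{\rm cl}=\frac{\gamma\beta}{Z}\int(K-H)^2G_\beta(H,K)\,dx\,dp,\tag{3}$$

where

$$G_\beta(H,K)=\int_0^1(1-a)\,e^{-\beta[(1-a)H+aK]}\,da.$$

To verify this, use

$$\beta(K-H)^2G_\beta=e^{-\beta H}(K-H)+\beta^{-1}(e^{-\beta K}-e^{-\beta H}).$$

The last term sums to zero by unitarity or by Liouville's theorem. Equation (3) is a form of the minimal work principle [10]. Its advantage is that every contribution is non-negative and $G_\beta$ decreases with $\beta$.

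Classical trajectories of duration $\tau$ are rescaled copies of those of unit duration. The substitution $x(t)=\tau^{-2/(k-2)}X(t/\tau)$ removes $\tau$ from Newton's equation. It multiplies energies by $\tau^{-b}$ and phase-space areas by $\tau^{-bc}$, with $b=2k/(k-2)$ and $c=1/2+1/k$. Hence, exactly,

$$w_{\rm cl}=\frac{\gamma\beta}{Z}\,\frac{F_\ell(\beta\tau^{-b})}{\tau^{n}},\qquad n=b(2+c)=\frac{5k+2}{k-2}.\tag{4}$$

Here $F_\ell(\mu)=\int(K-H)^2G_\mu(H,K)\,dx\,dp$ is evaluated at unit duration. The piston has $b=2$ and $n=5$.

The function $F_\ell$ decreases with $\mu$, so $\tau^nw_{\rm cl}$ increases with $\tau$. For every shape and duration,

$$w_{\rm cl}(\kappa\tau)\le\kappa^{-n}w_{\rm cl}(\tau),\qquad 0<\kappa\le1.\tag{5}$$

Appendix A proves two further facts: $\inf_\ell F_\ell(\mu)>0$ for every $\mu$, and $F_\ell(0)<\infty$ for flat shapes. Take any set $\mathcal A$ of shapes that contains a flat one. Then $\inf_{\mathcal A}F_\ell$ is monotonic, positive and bounded, so it has a limit as $\mu\to0$. This gives

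$$\inf_{\ell\in\mathcal A}w_{\rm cl}=\frac{\Sigma}{\tau^n}\,[1+o(1)],\qquad 0<\Sigma<\infty.\tag{6}$$

The set $\mathcal A$ may be a single flat shape or the set of all shapes. No classical protocol can therefore improve the exponent $n$, and none is frictionless. The loss comes from orbits whose period is comparable to $\tau$, much as soft modes spoil adiabaticity in gapless systems [11]. As $k\to2$ such orbits disappear and $n\to\infty$, in agreement with Ref. [3].

Quantization removes the slow orbits. Consider any smooth family $H(s)$, $s=t/\tau$, with uniformly gapped levels; Appendix B gives the precise assumptions. Suppose that all derivatives of $H$ vanish at $s=0$ and the first $m-1$ vanish at $s=1$. With $p_j$ the initial thermal populations,

$$w_{\rm qu}=\frac{\Sigma^{(m)}}{\tau^{2m}}+O(\tau^{-2m-1}),\qquad
\Sigma^{(m)}=\hbar^{2m}\sum_{j<l}(p_j-p_l)\frac{|\langle l|\partial_s^mH|j\rangle|^2}{(E_l-E_j)^{2m+1}}\bigg|_{s=1}.\tag{7}$$

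This is the standard boundary-cancellation expansion [12], which we need with control of the whole thermal sum. Only one end contributes, so there is no oscillating term to drop. The same law holds for the piston when $m\ge2$, with the coefficient given in Appendix B.

## III. Efficiency at maximum power for the Otto heat engine

Stroke 1 expands the trap from $L_0$ to $L_1$, starting at temperature $T_h$. Stroke 3 compresses it, starting at $T_c$. As in Ref. [2], the isochores thermalize the medium completely and take negligible time.

The quasi-static cycle has efficiency $\eta_{\rm adi}=1-(L_0/L_1)^{2k/(k+2)}$. Its net work is

$$W=\eta_{\rm adi}\big[U(T_h)-U\big(T_c/(1-\eta_{\rm adi})\big)\big],$$

where $U$ is the thermal energy at $L_0$. Thus $W$ vanishes linearly in $\eta_C-\eta_{\rm adi}$. The finite-time power and efficiency are

$$P=\frac{W-w_1-w_3}{\tau_1+\tau_3},\qquad \eta=\frac{W-w_1-w_3}{W/\eta_{\rm adi}-w_3}.\tag{8}$$

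Let $f=(w_1+w_3)/W<1$ be the fraction of work lost. From $0\le w_3\le fW$ we obtain

$$1-\frac{\eta}{\eta_{\rm adi}}\le f\le f_\eta\equiv\frac{\eta_{\rm adi}-\eta}{\eta_{\rm adi}(1-\eta)}.\tag{9}$$

Consider a classical cycle with $f_\eta<1/(n+1)$. Shorten both strokes by the factor $\kappa=[(n+1)f]^{1/n}<1$, keeping their shapes. By Eq. (5), the new cycle loses at most the fraction $1/(n+1)$. Its power $P'$ is at least $nW/[(n+1)\kappa(\tau_1+\tau_3)]$, so

$$\frac{P}{P'}\le\frac{n+1}{n}\,(1-f_\eta)\,[(n+1)f_\eta]^{1/n}<1.\tag{10}$$

We replaced $f$ by $f_\eta$ because this expression increases on $(0,1/(n+1))$. Such a cycle is never at maximum power. Solving $f_\eta\ge1/(n+1)$ for $\eta$ gives the classical ceiling

$$\boxed{\eta_{\rm EMP}\le\frac{n\,\eta_{\rm adi}}{n+1-\eta_{\rm adi}}}\tag{11}$$

No long-time approximation enters Eqs. (10) and (11). They hold for all temperatures, compression ratios and shapes.

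To evaluate the EMP, fix $L_0$, $L_1$ and $T_h$, and raise $T_c$ until $W\to0$. In this *reversible limit*, $\eta_C-\eta_{\rm adi}\to0$ and the optimal strokes become long. It is the limit in which long-time formulas such as Eq. (1) are controlled. If the maximum is not attained, EMP refers to cycles with power $[1-o(1)]P_{\max}$.

Positive power requires $w_i<W$. Since $w^*>0$ at every finite duration, both $\tau_i$ diverge and Eq. (6) applies. With $\tau_i=W^{-1/n}t_i$, the best power at given durations satisfies

$$\frac{P}{W^{1+1/n}}\to\frac{1-\Sigma_1t_1^{-n}-\Sigma_3t_3^{-n}}{t_1+t_3}.$$

The limit is non-positive when either $t_i$ is small and tends to zero when either is large. Near-maximal cycles therefore converge to its unique maximizer. There $t_i\propto\Sigma_i^{1/(n+1)}$, $w_i\propto t_i$ and $f=1/(n+1)$. We obtain

$$P_{\max}\simeq n\left[\frac{W}{(n+1)\big(\Sigma_1^{1/(n+1)}+\Sigma_3^{1/(n+1)}\big)}\right]^{1+1/n},\tag{12}$$

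$$\eta_{\rm EMP}\to\frac{n\,\eta_{\rm adi}}{n+1-\eta_{\rm adi}/[1+(\Sigma_1/\Sigma_3)^{1/(n+1)}]}.\tag{13}$$

The algebra is that of power-law dissipation [8], and $n=2$ reproduces Eq. (1). Here $n$ is derived from the dynamics and is optimal. The maximum power exceeds the $W^{3/2}$ law of Ref. [2] by a factor that diverges as $W\to0$.

Equation (11) is sharp as a bound over all shapes. Confining a flat compression to a short part of its time interval sends $\Sigma_1/\Sigma_3$ to zero.

The ratio $\Sigma_1/\Sigma_3$ can also be found at the optimum. Let both shapes be optimized independently among $C^2$ functions with $|\ell'|,|\ell''|\le\Lambda$, where $\Lambda$ is any constant large enough to admit a flat shape. Appendix A shows that

$$\Sigma_1/\Sigma_3\to1-\eta_{\rm adi}.\tag{14}$$

For the quantum protocols of Eq. (7), restrict the durations to exceed a fixed large value. The same derivation gives Eqs. (12) and (13) with $n$ replaced by $2m$. The quantum EMP is then at least $2m\eta_{\rm adi}/(2m+1)$ in the limit. It exceeds the classical ceiling whenever $2m(1-\eta_{\rm adi})>n$.

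Finally, fix both temperatures and $L_0$. Let $\mathcal P(\Delta)$ be the largest power with $\eta\ge\eta_C-\Delta$, optimized over $L_1$, shapes and durations. For the classical engine, as $\Delta\to0$,

$$\mathcal P_{\rm cl}(\Delta)\asymp\Delta^{1+2/n},\tag{15}$$

where $\asymp$ means equality up to positive constant factors.

For the upper bound, $\eta\le\eta_{\rm adi}\le\eta_C$ gives $W=O(\Delta)$, and Eq. (9) gives $f=O(\Delta)$. Hence $w_1=O(\Delta^2)$, which forces $\tau_1\gtrsim\Delta^{-2/n}$. For the lower bound, take $\eta_{\rm adi}=\eta_C-\Delta/2$ and flat shapes with $\tau_i=C\Delta^{-2/n}$, for $C$ large. The bounds of Appendix A are locally uniform in $L_1$, as both steps require.

## IV. Finite-time quantum Otto engine on the piston model

For the classical piston, Eqs. (13) and (14) give the optimized value

$$\eta_{\rm EMP}^{\rm cl}\to\frac{5\eta_C}{6-\eta_C/[1+(1-\eta_C)^{1/6}]}.\tag{16}$$

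For a short stroke the coefficient $\Sigma$ is explicit. Let $\ell=L_i+d\,\theta(s)$, where $\theta$ is a fixed smooth ramp from 0 to 1 with $\theta'=\theta''=0$ at both ends. Appendix C shows that, as $d\to0$,

$$\Sigma\simeq\frac{2\zeta(5)}{\pi^4\sqrt{2\pi}}\,\beta^{3/2}M^{5/2}L_i^3\,d^2\int_0^1\theta'''(s)^2\,ds.\tag{17}$$

The Euler–Lagrange equation is $\theta^{(6)}=0$. The best such ramp is thus $\theta=10s^3-15s^4+6s^5$, for which the integral is 720. The dependence on the third derivative parallels the $\omega^4$ response of chaotic cavities to dilations [13].

The quantum piston has two regimes. There are constants $c_1,c_2,h_0>0$, depending only on $L_i/L_-$ and $L_f/L_-$, such that

$$c_1\le\frac{\tau^5\,w^*_{\rm qu}(\tau)}{\beta^{3/2}(ML_-^2)^{5/2}}\le c_2\qquad\text{for}\quad\sqrt{\beta M}\,L_-\le\tau\le h_0\frac{ML_-^2}{\hbar}.\tag{18}$$

Moreover, $w^*_{\rm qu}>0$ for all $\tau\le h_0ML_-^2/\hbar$, at any temperature. Both statements are proved in Appendix C. At longer times, Appendix D proves that, at every temperature,

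$$\boxed{w^*_{\rm qu}(\tau)=0\qquad\text{for}\quad\tau>\frac{4M}{\pi\hbar}\,L_f\,(L_i+25L_f)}\tag{19}$$

The construction uses the exact revivals of a box [14]. A linear ramp lasting one revival dilates every wave function perfectly, except for a common quadratic phase. We then widen the box and wait half a revival, which carries the state to the movable wall. There, rapid reflections cancel the phase. A second half revival brings the state back. The ramp and the half revivals rely on quantum interference, so Eq. (19) is consistent with Eq. (6).

The quantum piston can thus operate arbitrarily close to $\eta_{\rm adi}$ at a fixed cycle time. We now determine its EMP with all shapes and durations free.

Let $\hat\tau_1$ and $\hat\tau_3(\beta_c)$ be the infima of the durations at which $w_1^*$ and $w_3^*$ vanish. They are positive and finite. By Eq. (3), $Zw/\beta$ decreases with $\beta$. Hence $\hat\tau_3(\beta_c)$ is non-decreasing as $T_c$ rises, and it tends to a finite value $\hat\tau_3$ in the reversible limit. It follows that $P_{\max}\ge W/(\hat\tau_1+\hat\tau_3)$.

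Conversely, cycles with positive power have $w_i<W\to0$. This forces $\liminf\tau_1\ge\hat\tau_1$. By the same monotonicity in $\beta$, it forces $\liminf\tau_3\ge\hat\tau_3(\beta')$ for each fixed $\beta'$ above the limiting $\beta_c$. Therefore $\liminf\tau_3\ge\hat\tau_3$. At maximum power, $1-f=P(\tau_1+\tau_3)/W$ must then tend to one. With Eq. (9),

$$\boxed{\eta^{\rm qu}_{\rm EMP}\to\eta_C,\qquad P_{\max}\simeq\frac{W}{\hat\tau_1+\hat\tau_3}}\tag{20}$$

The argument for Eq. (15) now gives $\mathcal P_{\rm qu}(\Delta)\asymp\Delta$, because durations of order one are both necessary and sufficient.

The table compares the results for the piston in the reversible limit. At $\eta_C=1/2$, the Carnot-like bound [1] is $1/3$.

| Protocols | EMP at $\eta_C=1/2$ | Power at $\eta_C-\Delta$ |
|---|---|---|
| Linear ramps [2] | 0.367 | $\Delta^2$ |
| Upper bound of Ref. [2], Eq. (1) | 0.400 | $\Delta^2$ |
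| Classical optimum, Eq. (16) | 0.436 | $\Delta^{7/5}$ |
| Classical ceiling, Eq. (11) | 0.455 | $\Delta^{7/5}$ |
| Quantum optimum, Eq. (20) | 0.500 | $\Delta$ |

## V. Conclusion & Remarks

Optimizing the protocol changes the exponent of the extra work. For classical power-law traps the best exponent is $(5k+2)/(k-2)$, and it imposes an exact ceiling on the EMP. The quantum piston has a finite-time shortcut and reaches the Carnot value in the reversible limit. The Hamiltonian and the allowed protocols are the same in both cases, so the separation comes from the quantum dynamics.

The ceiling (11) assumes negligible isochore times, as Eq. (1) does. The zero in Eq. (19) is an infimum, approached with increasing wall speeds and excursions to $4L_f$. We do not count any cost of driving the wall. The smooth protocols of Eq. (7) need no such speeds and already exceed the classical ceiling. We have not determined $\Sigma$ for strokes of finite length, the shortest time in Eq. (19), or whether Eq. (19) has an analogue at finite $k$.

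## Appendix A: Bounds on the classical extra work

We set $M=\tau=1$.

**Lower bound.** For the piston, particles with $0<x<L_-/2$ and $L_-/4<p<L_-/2$ never touch a wall. They have $K=H/\gamma$ for every shape.

For finite $k$, take $|x|\le\delta$ and $\delta/2\le p\le\delta$, with $\delta$ small. While $|x|\le3\delta$, the force is $O(\delta^{k-1})$ and the potential is $O(\delta^k)$, uniformly over $\ell\ge L_-$. The particle stays in this range, and $K=(H/\gamma)[1+O(\delta^2)]$.

In both cases there is a fixed set of positive area on which $H$ and $K$ are bounded and $|K-H|$ is bounded below. Hence $\inf_\ell F_\ell(\mu)>0$.

**Upper bound.** We need $F_\ell(0)=\frac12\int(K-H)^2\,dx\,dp<\infty$ for flat $\ell$. The piston is treated in Appendix C. For finite $k$ we use the following theorem [15].

Let a smooth one-dimensional Hamiltonian have closed orbits of nonzero frequency throughout the region traversed. If its parameter follows a flat shape of duration $T$, the action changes by $O(T^{-N})$ for every $N$. The estimate is uniform in the initial phase and over compact smooth families.

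By mechanical similarity, an orbit of energy $H$ is equivalent to one of unit energy driven for a time $H^{1/b}$. Thus $|K/H-1|\le C_NH^{-N/b}$ for $H\ge1$. Since $K$ is bounded on $H\le1$, the integral converges.

**The ratio $\Sigma_1/\Sigma_3$.** Let $\gamma=1-\eta_{\rm adi}$, and let $H$, $K$ and $Z$ refer to the expansion. Reversing its shape reverses the trajectories. Changing variables in Eq. (3) gives

$$w_3=\frac{\beta'}{Z(\beta')}\,\tau^{-n}\,\bar F_\ell(\beta'\tau^{-b}),\qquad\beta'=\gamma\beta_c,$$

where $\bar F_\ell$ is $F_\ell$ with the two arguments of $G$ exchanged.

If $|\ell'|,|\ell''|\le\Lambda$, then $\max(H,K)\le C[1+\min(H,K)]$, with $C$ independent of $\ell$. For finite $k$ this follows from $|\dot H|\le k\Lambda H/L_-$. For the piston it follows from Eq. (C1) below, in which the force is bounded. Consequently,

$$G_\mu(H,K)\ge\tfrac12e^{-\mu\max(H,K)}\ge e^{-C\mu}\,G_{C\mu}(K,H),$$

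and the same holds with $H$ and $K$ exchanged. So $\inf F_\ell$ and $\inf\bar F_\ell$ have the same limit as $\mu\to0$. In the reversible limit $\beta'\to\beta_h$, and comparison with Eq. (4) proves Eq. (14).

## Appendix B: High-order adiabatic approximation for a thermal state

Assume that the $H(s)$ are self-adjoint on a common domain and bounded below by a positive constant. Assume that $H(s)H(0)^{-1}$ is smooth in operator norm. The spectrum is discrete and simple, with all gaps uniformly bounded below. The traps (2) with finite $k$ are examples.

With $\epsilon=\hbar/\tau$, we treat the equation

$$i\epsilon\,\partial_s\psi=(H+\epsilon^2B)\psi.$$

For Eq. (7), $B=0$. For the piston in the frame (C1), $H=q^2/(2M\ell^2)$ and $B=M\ell\ell''y^2/(2\hbar^2)$. This $B$ is bounded and preserves the domain of $H$.

Choose eigenvectors with $\langle j|\partial_sj\rangle=0$, and let $S_j$ be the inverse of $H-E_j$ on the complement of $|j\rangle$. Insert the ansatz

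$$\Psi=e^{-i\int E_j\,ds/\epsilon}\sum_{r=0}^{m+1}\epsilon^r\phi_r,\qquad\phi_r=a_r|j\rangle+\phi_r^\perp,\qquad\phi_0=|j\rangle.$$

Matching powers of $\epsilon$ gives

$$\phi_r^\perp=S_j\,(i\phi_{r-1}'-B\phi_{r-2}),\qquad i\langle j|\phi_r'\rangle=\langle j|B\phi_{r-1}\rangle.$$

The second equation fixes $a_r$ for $r\ge1$, with $a_r(0)=0$. Flatness at $s=0$ gives $\Psi(0)=|j\rangle$.

Write the eigenprojector and $S_j$ as resolvent integrals over a circle of fixed radius around $E_j$. Each $s$-derivative inserts a factor of norm $O(E_j)$. All the $\phi_r$ and their derivatives are therefore bounded by powers of $E_j$ in the graph norm of $H$.

The exact evolution is bounded in the energy norm $\|H^{1/2}\psi\|$, uniformly in small $\epsilon$, because $|\partial_s\langle H+\epsilon^2B\rangle|\le C\langle H+\epsilon^2B\rangle$. Duhamel's formula then bounds the error of $\Psi$ in that norm by $C\epsilon^{m+1}E_j^{a}$, for a fixed $a$.

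Near $s=1$ we have $|\partial_sj\rangle=-S_jH'|j\rangle=O((1-s)^{m-1})$ and $B=O((1-s)^{m-2})$. Induction gives $\phi_r^\perp=O((1-s)^{m-r})$ for $r\le m$, and

$$\phi_m^\perp(1)=i^m\big[-S_j^{m+1}\partial_s^mH+S_j^{m-1}\partial_s^{m-2}B\big]|j\rangle.$$

Only the component orthogonal to $|j\rangle$ contributes to $w=\sum_jp_j\langle H-E_j\rangle$. Since $\sum_jp_jE_j^a$ converges for every $a$, Eq. (7) follows.

For the piston, $\partial_s^mH$ is diagonal and only $B$ contributes. In Eq. (7), $\langle l|\partial_s^mH|j\rangle$ is then replaced by $(E_l-E_j)^2\langle l|\partial_s^{m-2}B|j\rangle$. The resulting coefficient is positive when $\ell^{(m)}(1)\ne0$.

## Appendix C: The $\tau^{-5}$ law for the piston

### 1. Comoving frame and classical estimates

Set $M=1$. The standard transformation [16] is

$$y=x/L,\qquad q=Lp-\dot Lx,\qquad d\sigma=dt/L^2,\qquad\psi(x)=L^{-1/2}e^{i\dot Lx^2/(2\hbar L)}\varphi(y).$$

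It fixes the walls at $y=0,1$. Up to an additive constant, evolution in $\sigma$ is generated by

$$\mathcal H=\frac{q^2}{2}+u(\sigma)v(y),\qquad u=L^3\ddot L,\qquad v=\frac{y^2}{2}-\frac16.\tag{C1}$$

We unfold the box onto the circle $y\in[-1,1]$, where $v$ is Lipschitz and wave functions are odd. Let $\ell$ be smooth, with $\ell'=\ell''=0$ at both ends. Then $L_i^2(K-H)$ is the change of $q^2/2$.

Define $v_1=(y^3-y)/6$, so that $v_1'=v$, and let $g(q)=q/(1+q^2)$. The quantity $I=\mathcal H-u'v_1g$ satisfies

$$\frac{dI}{d\sigma}=\frac{u'v}{1+q^2}-u''v_1g+uu'v'v_1g'.\tag{C2}$$

At unit duration, $q$ changes by a bounded amount. Every term of Eq. (C2), and the end terms $u'v_1g$, are $O(1/(1+|q_i|))$. Thus $|K-H|\le C/(1+|q_i|)$, which is square integrable. This completes the proof of Eq. (6).

For $\ell=1+d\,\theta$, the constant $C$ is $O(d)$. The change of $q^2/2$ also equals $\int u'v\,d\sigma$. Dominated convergence therefore gives, in $L^2$,

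$$\frac{K-H}{d}\to\int_0^1\theta'''(s)\,v(y+qs)\,ds.$$

The Fourier coefficients of $v$ are $\hat v_r=(-1)^r/(\pi r)^2$ for $r\ne0$, and $\hat v_0=0$. By Plancherel's theorem, the squared norm of the limit is

$$\sum_{r\ne0}\frac{2|\hat v_r|^2}{|r|}\int\theta'''^2\,ds=\frac{4\zeta(5)}{\pi^4}\int\theta'''^2\,ds.$$

Inserting $Z=L_i\sqrt{2\pi M/\beta}$ and restoring units gives Eq. (17).

### 2. Quantum upper bound

Use units $M=\tau=L_-=1$ and write $h$ for $\hbar$. The window in Eq. (18) becomes $\beta\le1$, $h\le h_0$, and in it $Z\asymp1/(h\sqrt\beta)$.

In the basis $e^{i\pi jy}$, put $\bar q=\pi h(j+l)/2$ and define

$$A_{jl}=(\hat v_1)_{j-l}\,g(\bar q),\qquad R_{jl}=\frac{\hat v_{j-l}}{1+\bar q^2}.$$

Direct computation gives $(i/h)[q^2/2,A]=v-R$. The Heisenberg derivative of $I=\mathcal H-u'A$ is thus

$$u'R-u''A-uu'\,\frac ih[v,A].$$

Comparing sums with integrals, the squared Hilbert–Schmidt norms of $A$ and $R$ are $O(1/h)$. For the commutator, use $|v(y)-v(y')|\le\frac12|e^{i\pi y}-e^{i\pi y'}|$ in its integral kernel:

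$$\|[v,A]\|_{\rm HS}^2\le\tfrac14\|[e^{i\pi y},A]\|_{\rm HS}^2\le\tfrac14\sum_r|(\hat v_1)_r|^2\;\pi h\int g'^2\,dq.$$

The last step holds because the matrix elements of $[e^{i\pi y},A]$ contain differences of $g$ over steps $\pi h$.

Integrating in $\sigma$ and restricting to odd functions gives $\sum|c_{jl}|^2(E_l-E_j)^2\le C/h$. Since $G_\beta\le1/2$, Eq. (3) yields $w\le C\beta^{3/2}$. This is the upper bound in Eq. (18).

### 3. Quantum lower bound

We use wave packets that do not feel the control, an idea also used for minimal control times [17]. Fix a normalized $\chi\in C_c^\infty(1/4,1/2)$. Choose $\delta>0$ small enough that $\mathcal J=[1/32-2\delta,\,1/32+2\delta]$ is disjoint from $\mathcal J/\gamma$.

There are at least $c/h$ positive momenta $p_a\in8\pi h\mathbb Z$ with $|p_a^2/2-1/32|\le\delta$. The packets

$$\psi_a(t)=\chi(x-p_at)\,e^{i(p_ax-p_a^2t/2)/h}$$

remain inside $(0,1)$ for $t\le1$. By Duhamel's formula, they differ from the exact solutions by at most $h\|\chi''\|/2$, whatever the wall does. They also satisfy $\|(H-p_a^2/2)\psi_a\|=O(h)$.

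Let $\Pi_i$ and $\Pi_f$ project on initial and final energies in $\mathcal J$, and let $U$ be the propagator. For small $h$, we have $\|\Pi_fU\Pi_i\psi_a(0)\|\ge1/2$.

The plane waves $e^{ip_ax/h}$ are orthogonal on $(1/4,1/2)$. Bessel's inequality therefore gives $\sum_a\|X\psi_a(0)\|^2\le\frac14\|\chi\|_\infty^2\|X\|_{\rm HS}^2$ for any operator $X$. Hence

$$\sum_{E_j\in\mathcal J,\ \gamma E_l\in\mathcal J}|c_{jl}|^2\ge\frac ch.$$

In these terms $|E_l-E_j|$ is bounded below and $G_\beta\ge e^{-C\beta}/2$. Equation (3) gives $w\ge c\,\beta e^{-C\beta}/(Zh)$ for every shape. This proves the lower bound in Eq. (18) and the positivity of $w^*_{\rm qu}$ at all temperatures.

## Appendix D: A shortcut by wall motion alone

Use units $\hbar=M=L_f=1$. We need convergence in the energy space $H_0^1$, because a small probability at high energy could still carry a large extra work. For a large wall speed $V$, define

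$$\|\psi\|_V=\|\psi'\|+V\|\psi\|.$$

An error is *negligible* if it tends to zero in this norm as $V\to\infty$. We omit global phases that do not depend on the state.

Equation (C1) gives $\frac{d}{dt}\|q\varphi\|\le|L\ddot L|\,\|\varphi\|$. A jump in $\dot L$ multiplies $\varphi$ by a quadratic phase and obeys the integrated bound. Every fixed protocol is therefore bounded on $H_0^1$. If $L$ stays in a fixed range and $\dot L$ has total variation $O(V)$, the propagator and its inverse are uniformly bounded in $\|\cdot\|_V$. They preserve negligible errors.

### 1. Fast linear sweeps

Let the wall move at constant velocity from $L_a$ to $L_b$ in a time $\epsilon=S/V$, with $L_a$, $L_b$ and $S$ fixed. For smooth data supported inside the box, let $\Phi$ be the free evolution on the line of the odd extension. The exact solution is the image sum

$$\psi(x,t)=\sum_{j\in\mathbb Z}e^{-2ij\dot L(x+jL)}\,\Phi(x+2jL,t).\tag{D1}$$

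Each term is a Galilean transform of $\Phi$. The terms $j$ and $-j$ cancel at $x=0$, and the terms $j$ and $-1-j$ cancel at $x=L$.

Take the initial state $e^{i\xi Vx}\phi_V$, where $\xi$ is fixed and $\phi_V\to\phi$ in $H_0^1(J)$ for an interval $J\subset[0,L_a]$. Then $\Phi$ is the odd combination of two boosted copies of $\phi_V(t)=e^{it\partial_x^2/2}\phi_V$. Let $\chi$ be any fixed smooth, compactly supported cutoff equal to one near $J$.

*Claim.* The final state is given by Eq. (D1) with $\phi_V(\epsilon)$ replaced by $\chi\phi_V(\epsilon)$, up to a negligible error. Also, $\chi\phi_V(\epsilon)\to\phi$ in $H^1$.

*Proof.* The second statement is strong continuity of the free evolution. For the first, cut off $\phi_V$ within $2/V$ of the ends of $J$, and convolve with an even mollifier of width $1/V$. Call the result $\tilde\phi_V$. The quantities

$$\|\phi_V-\tilde\phi_V\|_V,\qquad V^{-2}\|\tilde\phi_V'''\|,\qquad V^{-3}\|\tilde\phi_V''''\|$$

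are bounded by $C\|\phi_V'\|$. They tend to zero for a fixed function in $C_c^\infty(J)$. By density, they tend to zero along any convergent sequence. It therefore suffices to treat $\tilde\phi_V$.

For a weight $\omega$, the continuity equation gives $\frac d{dt}\|\omega\phi\|\le\|\omega'\phi'\|$. Apply this repeatedly with powers of $D(x)=\mathrm{dist}(x,J)$:

$$\|D^3\partial_x^r\tilde\phi_V(\epsilon)\|\le\epsilon^3\|\partial_x^{r+3}\tilde\phi_V\|,\qquad r=0,1.$$

The $j$th image has a boost $O(|j|V)$, and its discarded part lies at distance $D\ge c(1+|j|)$. That part has $\|\cdot\|_V$ norm at most $o(1)\,(1+|j|)^{-2}$, uniformly in $j$. Summing over $j$ proves the claim. ∎

### 2. Elementary operations

A static box of length $L$ has revival time $T_L=4L^2/\pi$. Its propagator is the identity at $T_L$ and the mirror $x\mapsto L-x$ at $T_L/2$.

**Dilation.** Move the wall linearly from $L_i$ to 1 in the time $4L_i/\pi$. In Eq. (C1), $u=0$ and the elapsed $\sigma$ is one revival. The propagator is exactly the unitary dilation followed by a phase $e^{i\alpha x^2}$, with $\alpha$ independent of the state.

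**Opening.** Let $\psi\in H_0^1(0,L)$, and let $U_V$ sweep the wall outward to $L'>L$ at speed $V$. By the claim, only the image $j=0$ remains. So $U_V\psi\to\psi$ in $H^1$.

**Closing.** Apply the claim also to a static wall at $L'$. It shows that $U_V\psi-e^{-i\epsilon H(L')}\psi$ is negligible. Time reversal then shows that the inward sweep maps $e^{i\epsilon H(L')}\psi$ to $\psi$, up to a negligible error. That input is obtained exactly by waiting $T_{L'}-\epsilon$. The box can thus be closed onto any state in $H_0^1(0,L)$, with convergence in $H^1$.

**Phase imprinting.** Start with $\phi\in H_0^1(2,3)$ in a box of length 3. The operation has three stages.

*(i)* Sweep the wall inward to $a=7/4$ at speed $V$. Only $j=-1$ remains in Eq. (D1). Up to a negligible error, the state is $e^{-2iVx}$ times an envelope supported near $[1/2,3/2]$. The envelope converges in $H^1$ to $\phi(7/2-x)$.

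*(ii)* Let $L=a+z(Vt)/V$ for a time $11/(4V)$, with $z\in C_c^\infty(0,11/4)$. Choose $V$ so that $2Va\in\pi\mathbb Z$. On the circle, the state is the odd part of $e^{2iVay}\varphi$, with $\varphi$ initially supported near $ay\in[-3/2,-1/2]$.

Put $s=Vt$ and remove the drift $Y=\int2Va\,L^{-2}dt=2s/a+O(1/V)$. Then

$$i\partial_s\varphi=\Big[\frac{q^2}{2VL^2}+L\,z''(s)\,v(y+Y)\Big]\varphi.$$

As $V\to\infty$, the kinetic propagator tends strongly to the identity and the potential converges uniformly. Duhamel's formula gives convergence in $L^2$, uniformly in $s$. The derivative $\partial_y\varphi$ obeys the same equation with the source $Lz''v'(y+Y)\varphi$. This source converges in $L^2$ because $v'$ is bounded. Thus $\varphi$ converges in $H^1$ to its initial limit times a phase.

At the end of the stage this phase is $e^{-i\Theta}$, with

$$\Theta(y)=a\int z''(s)\,v(y+2s/a)\,ds=\text{const}-4z(s_y).$$

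We used $v''=1-2\delta(y-1)$ on the circle. Each point of the packet meets the moving wall exactly once, at $s_y=a(1-y)/2\in[9/8,13/8]$. By choosing $z$ we can imprint any smooth phase.

The packet also remains localized. If a smooth $\omega$ vanishes near its initial support, then

$$\frac{d}{ds}\|\omega\varphi\|\le\frac{\|\omega'\varphi'\|}{VL^2}=o(1/V).$$

So $\omega\varphi$ is negligible. The packet travels the unfolded distance $11/2$. It returns to $[1/2,3/2]$ with its orientation reversed and with carrier $e^{2iVx}$.

*(iii)* Sweep the wall outward to 4 at speed $V$. Apply the claim with $\xi=2$. Again only $j=-1$ remains, and its boost cancels the carrier. The packet is at rest in $[2,3]$.

Altogether, in a time tending to zero, $\phi(x)$ is mapped to $(e^{i\vartheta}\phi)(5-x)$ with convergence in $H^1$. The smooth phase $\vartheta$ is arbitrary.

### 3. The complete stroke

Apply the operations in this order:

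1. Dilate the box from $L_i$ to 1.
2. Open it to 3 and wait $T_3/2$, which carries the state to $[2,3]$.
3. Imprint the phase that cancels $e^{i\alpha x^2}$. The box now has length 4.
4. Close the box to 3, which takes the time $T_4$.
5. Wait $T_3/2-\epsilon$ and sweep inward to 1. This combines a mirror with a closing.

In the limit, the $j$th initial eigenstate becomes $\sqrt2\sin[j\pi(1-x)]$. This is the $j$th final eigenstate, up to a sign. The total time tends to $\frac4\pi(L_i+25)$, and $L\ge\min(L_i,1)\ge L_-$ throughout.

It remains to pass to the thermal state. Each operation converges strongly in $H_0^1$ on the subspace where it is used. By the uniform boundedness principle, its approximations are uniformly bounded there. Since $\sum_jp_jE_j<\infty$, each operation also converges in the norm $(\sum_jp_j\|\psi_j\|_{H^1}^2)^{1/2}$.

Now fix the speed of the last operation first and work backward. At each step the later protocols are already fixed and bounded on $H_0^1$, so the total error can be made arbitrarily small. The final mean energy then approaches its quasi-static value. Restoring units proves Eq. (19).
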